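# Freezing on level sets: a short proof of the Sobolev and Morrey estimates for parabolic systems with VMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the interior Sobolev and Sobolev–Morrey regularity theorems of Palagachev and Softova for Petrovskii-parabolic systems of order $2b$ with VMO coefficients. We freeze the coefficients on finitely many of their level sets. One Calderón–Zygmund decomposition then shows that the error operator is a contraction. The proof uses no commutator theorem, spherical harmonics, maximal or sharp functions, weights, or extension of the coefficients.

## 1. The theorem, earlier proofs, and what is new

Let $\Omega\subset\mathbb R^n$ be a domain, $Q=\Omega\times(0,T)$, and $d=n+2b$. For $u:Q\to\mathbb R^m$ put
$$
Lu=\partial_tu-\sum_{|\alpha|=2b}A_\alpha(x,t)D^\alpha u=:\partial_tu-AD^{2b}u,
\qquad
\mathcal Du=|\partial_tu|+\sum_{l=0}^{2b}|D^lu|.
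$$
Thus $u\in W^{2b,1}_p$ means $\mathcal Du\in L^p$.

Fix $\delta,\Lambda>0$. Let $\mathcal A$ be the set of constant tuples $B=(B_\alpha)_{|\alpha|=2b}$ of $m\times m$ matrices, of Euclidean norm at most $\Lambda$, that satisfy Petrovskii's condition: for all $\xi\in\mathbb R^n$, the eigenvalues of $B(i\xi)=\sum B_\alpha(i\xi)^\alpha$ have real part at most $-\delta|\xi|^{2b}$. The set $\mathcal A$ is compact.

With $\mathcal C_r$ ranging over the cylinders $\{|x-x_0|<r\}\times(t_0-r^{2b},t_0)$, define the Morrey norm and the VMO modulus by
$$
\|g\|_{p,\lambda;V}=\sup_{\mathcal C_r}r^{-\lambda/p}\|g\|_{L^p(\mathcal C_r\cap V)},
\qquad
\eta(\tau)=\sup_{\mathcal C_r,\ r\le \tau}\frac1{|\mathcal C_r\cap Q|}\int_{\mathcal C_r\cap Q}|A-A_{\mathcal C_r\cap Q}|,
$$
where $A_V$ is the mean over $V$. Note that $L^{p,0}=L^p$. As in [PS], "loc" means "on $\Omega'\times(0,T)$ for every $\Omega'\Subset\Omega$".

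**Theorem.** *Let $A:Q\to\mathcal A$ be measurable, with $\eta(\tau)\to0$ as $\tau\to0$. Let $1<q\le p<\infty$ and $0\le\lambda<d$. Suppose that*
$$
u\in W^{2b,1}_{q,\rm loc}(Q),\qquad u(\cdot,0)=0,\qquad Lu=f\in L^{p,\lambda}_{\rm loc}(Q).
$$
*Then $\mathcal Du\in L^{p,\lambda}_{\rm loc}(Q)$. If $\Omega'\Subset\Omega''\Subset\Omega$, $Q'=\Omega'\times(0,T)$ and $Q''=\Omega''\times(0,T)$, then*
$$
\|\mathcal Du\|_{p,\lambda;Q'}\le C\big(\|f\|_{p,\lambda;Q''}+\|u\|_{p,\lambda;Q''}\big),
$$
*where $C$ depends only on $n,m,b,\delta,\Lambda,p,\lambda,\eta$ and $\operatorname{dist}(\Omega',\partial\Omega'')$.*

The cases $\lambda=0$ and $\lambda>0$ are the two main theorems of [PS], Theorems 2.4 and 2.6.

### Earlier proofs

There are three established methods for results of this kind.

1. **Commutators.** Chiarenza, Frasca and Longo [CFL] freeze the coefficients at every point. They expand the resulting variable kernel in spherical harmonics and apply the Coifman–Rochberg–Weiss theorem [CRW] to each term. Bramanti and Cerutti [BC] gave the parabolic version. The proof in [PS] follows this route and also needs Morrey bounds for the commutators.

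2. **Sharp functions.** Krylov [K1, K2] estimates the mean oscillation of the top derivatives on every cylinder, then applies the Fefferman–Stein and Hardy–Littlewood theorems. This is the simplest earlier method I know. Dong and Kim [DK1] developed it for higher-order systems and discuss Petrovskii's condition in their final section. The gain of integrability needs a further argument. In D'Onofrio's recent account of the scalar elliptic case [D], it uses a BMO extension theorem, resolvent estimates and the method of continuity. Morrey estimates are reached through weighted theory [DK2] or a separate iteration [L].

3. **Comparison and covering.** Caffarelli and Peral [CP] and Byun and Wang [BW] compare $u$ with solutions of frozen problems at all scales. They then estimate the level sets of a maximal function by a covering lemma.

### What is new

The contribution of this paper is the proof. Take a finite $\varepsilon$-net $B_1,\dots,B_J$ in $\mathcal A$. On the set where $A$ is close to $B_j$, use the inverse of $\partial_t-B_jD^{2b}$. The error $(A-B_j)D^{2b}u$ has two parts.

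* Where $A$ is close to $B_j$, the error is pointwise small, as for continuous coefficients.
* The set where $A$ is far from $B_j$ barely interacts with the set where it is close. By the VMO condition, no box contains a substantial proportion of both.

This replaces the machinery above by two short arguments, Lemmas 1 and 2. They use only the tools of the classical constant-coefficient theory. A single Neumann series then gives the a priori estimate, the gain of integrability and the Morrey estimate. To my knowledge this argument is new.

The sharp-function method also covers coefficients that are merely measurable in time, under the stronger Legendre–Hadamard condition [DK1]. That extension is not part of the Theorem, and I do not claim it.

## 2. Classical tools

For $z=(x,t)$ let $\rho(z)=\max(|x_1|,\dots,|x_n|,|t|^{1/2b})$. This function satisfies the triangle inequality. A *box* is a set $P=P_r(z_0)=\{z:\rho(z-z_0)<r\}$, and $NP=P_{Nr}(z_0)$. We have $|P_r|=2^{n+1}r^d$.

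A box of radius $r$ lies in a cylinder of radius $2\sqrt n\,r$. A cylinder of radius $r$ lies in the box of radius $2r$ about any of its points. So, up to constants, $\|\cdot\|_{p,\lambda;V}$ may be computed with boxes centred in $V$.

In Sections 2–4, constants depend only on $n,m,b,\delta,\Lambda$ and the exponents involved.

**Constant coefficients** (see [E], [FR], [So]). For $B\in\mathcal A$, the operator $L_B=\partial_t-BD^{2b}$ has a two-sided fundamental matrix $\Gamma_B$. It is smooth off the origin, vanishes for $t<0$, and satisfies
$$
|\partial_t^kD^l\Gamma_B(z)|\le C_{k,l}\,\rho(z)^{-n-l-2bk}. \tag{1}
$$
The operator $K_Bg=D^{2b}(\Gamma_B*g)$ satisfies
$$
\|K_B\|_{s\to s}\le C_s\qquad(1<s<\infty), \tag{2}
$$
where $\|\cdot\|_{s\to s}$ is the operator norm on $L^s$.

These constants are uniform over the compact set $\mathcal A$. Indeed, the spatial Fourier transform of $\Gamma_B(\cdot,t)$ is $e^{tB(i\xi)}$ for $t>0$. At $t=1$ these functions form a bounded subset of the Schwartz class, and (1) follows by scaling. The symbols $(i\xi)^\alpha(i\tau-B(i\xi))^{-1}$ of $K_B$ are invariant under parabolic dilations and uniformly smooth near the unit sphere. So (2) follows from the Marcinkiewicz multiplier theorem.

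Off the support of $g$, the function $K_Bg$ is given by the kernel $k_B=D^{2b}\Gamma_B$. By (1) and the mean value theorem,
$$
|k_B(z)|\le C\rho(z)^{-d},\qquad |k_B(z-w)-k_B(z)|\le C\rho(w)\rho(z)^{-d-1}\quad\text{if }\rho(z)\ge2\rho(w).
$$
Hence, if $g\in L^2$ vanishes outside a box $P$ and has mean zero,
$$
\int_{(NP)^c}|K_Bg|\le CN^{-1}\|g\|_1\qquad(N\ge2). \tag{3}
$$

**Real analysis.** Besides the inequalities of Hölder and Young, we use three textbook facts. See [G] for the first two.

* *Calderón–Zygmund decomposition.* The standard tilings by boxes of radius $2^k$, $k\in\mathbb Z$, are nested, and each box has $2^d$ children. Given $g\in L^2$ and $\kappa>0$, select the maximal such boxes $P$ with $\int_P|g|>\kappa|P|$. They are disjoint. Put $b_P=(g-g_P)1_P$. Then $g=h+\sum b_P$ in $L^2$, with $|h|\le2^d\kappa$ and $\|h\|_2\le\|g\|_2$.

* *Marcinkiewicz interpolation.* Suppose a linear operator has weak types $(s_0,s_0)$ and $(s_1,s_1)$, $s_0\ne s_1$, with constants $M_0$ and $M_1$. If $1/s=(1-\vartheta)/s_0+\vartheta/s_1$ with $0<\vartheta<1$, its norm on $L^s$ is at most $CM_0^{1-\vartheta}M_1^\vartheta$.

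* *Intermediate derivatives.* On $\mathbb R^n$, for $l<2b$ and $0<h\le1$,
$$
\|D^lv\|_p\le h\|D^{2b}v\|_p+Ch^{1-2b}\|v\|_p. \tag{4}
$$

## 3. The main argument

**Lemma 1 (separated sets barely interact).** *Let $\sigma>0$, and let $E,F\subset\mathbb R^{n+1}$ be measurable sets with*
$$
|E\cap P|\,|F\cap P|\le\sigma|P|^2\quad\text{for every box }P.
$$
*Then $\|1_EK_B1_F\|_{s\to s}\le C\sigma^\theta$ for $B\in\mathcal A$ and $1<s<\infty$, where $\theta=\theta(s,d)>0$.*

*Proof.* Write $\sigma=\kappa^{6d+4}$. By (2) we may assume $\kappa\le1/2$. Put $N=\kappa^{-3}$.

Let $g\in L^2$ vanish outside $F$, and decompose $g=h+\sum b_P$ at height $\kappa$. For a selected box $P$ put $e_P=\int_P|g|^2$. We have
$$
\kappa|P|<\int_P|g|\qquad\text{and}\qquad\Big(\int_P|g|\Big)^2\le|F\cap P|\,e_P .
$$
Therefore $|P|^2/|F\cap P|\le\kappa^{-2}e_P$ and $\int_P|g|\le\kappa^{-1}e_P$. Apply in turn the hypothesis on the box $NP$, then (3), then (2):
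$$
\begin{aligned}
|E\cap NP|&\le\frac{\sigma N^{2d}|P|^2}{|F\cap P|}\le\sigma N^{2d}\kappa^{-2}e_P=\kappa^2e_P,\\
\int_{(NP)^c}|K_Bb_P|&\le CN^{-1}\kappa^{-1}e_P=C\kappa^2e_P,\\
\int|K_Bh|^4&\le C\int|h|^4\le C\kappa^2\|g\|_2^2 .
\end{aligned}
$$
Up to a null set, $\{z\in E:|K_Bg|>1\}$ is contained in
$$
\bigcup_P(E\cap NP)\ \cup\ \Big\{\sum_P1_{(NP)^c}|K_Bb_P|>\tfrac12\Big\}\ \cup\ \big\{|K_Bh|>\tfrac12\big\}.
$$
Since $\sum e_P\le\|g\|_2^2$, Chebyshev's inequality bounds its measure by $C\kappa^2\|g\|_2^2$. By homogeneity, $1_EK_B1_F$ has weak type $(2,2)$ with constant $C\kappa$.

Interpolating this with (2) proves the lemma for $s\ne2$. Interpolating between $s=3/2$ and $s=3$ then gives $s=2$. ∎

For a bounded measurable set $G\subset Q$ define
$$
[A]_G=\sup_{\text{boxes }P}\ \frac1{|P|^2}\int_{P\cap G}\int_{P\cap G}|A(z)-A(w)|\,dz\,dw .
$$
Functions on $G$ are extended by zero when $K_B$ is applied to them.

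Given $\varepsilon>0$, fix a maximal family $B_1,\dots,B_J\in\mathcal A$ with $|B_i-B_j|\ge\varepsilon$ for $i\ne j$. It depends only on $\mathcal A$ and $\varepsilon$. By maximality we can partition $G$ into measurable sets $E_1,\dots,E_J$ with $|A-B_j|<\varepsilon$ on $E_j$. Define
$$
Rg=\sum_j1_{E_j}K_{B_j}g,\qquad SU=\sum_j1_{E_j}K_{B_j}\big((A-B_j)U\big).
$$
The operator $R$ will be our approximate inverse, and $S$ its error. By (2), $\|R\|_{s\to s}\le CJ$.

**Lemma 2 (the error is small).** *For $1<s<\infty$, with $C$ independent of $\varepsilon$ and $G$,*
$$
\|S\|_{s\to s}\le C\varepsilon+CJ\big([A]_G/\varepsilon\big)^\theta .
$$

*Proof.* Let $F_j=\{z\in G:|A(z)-B_j|\ge2\varepsilon\}$. Split $S=S'+S''$ by restricting $(A-B_j)U$ in the $j$th term to $G\setminus F_j$ and to $F_j$, respectively.

Let $\nu$ be the dimension of the space of tuples $B$. By comparing volumes, a ball of radius $2\varepsilon$ contains at most $5^\nu$ of the points $B_j$. So each $z$ lies in at most $5^\nu$ of the sets $G\setminus F_j$. Since the $E_j$ are disjoint, (2) gives
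$$
\|S'U\|_s^s\le C\sum_j\int_{G\setminus F_j}(2\varepsilon)^s|U|^s\le C5^\nu(2\varepsilon)^s\|U\|_s^s .
$$

If $z\in E_j$ and $w\in F_j$, then $|A(z)-A(w)|\ge\varepsilon$. Hence
$$
\varepsilon\,|E_j\cap P|\,|F_j\cap P|\le[A]_G|P|^2
$$
for every box $P$. Apply Lemma 1 to each of the $J$ terms of $S''$, using $|A-B_j|\le2\Lambda$. ∎

## 4. Functions with small support

A *cell* is a set $G=G_r(z_0)=P_r(z_0)\cap Q$, where $z_0=(x_0,t_0)\in Q$, $r\le1$ and $\sqrt n\,r<\operatorname{dist}(x_0,\partial\Omega)$.

For a box $P$ of radius $\tau$, the set $P\cap G$ lies in a cylinder $\mathcal C$ of radius $2\sqrt n\min(r,\tau)$. The double integral in $[A]_G$ is therefore at most $2|\mathcal C|^2\eta(2\sqrt n\,r)$. Since $|\mathcal C|\le C|P|$,
$$
[A]_{G_r(z_0)}\le C\eta(2\sqrt n\,r). \tag{5}
$$
The VMO hypothesis enters only through (5).

Let $X$ be the Banach space of functions on the cell $G$ with norm
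$$
\|g\|_X=\sup_{\tau>0}\tau^{-\lambda/p}\|g\|_{L^p(G\cap P_\tau(z_0))}.
$$
This is the Morrey norm at the single centre $z_0$. It dominates the norm of $L^p(G)$, and equals it when $\lambda=0$. The next lemma is the usual splitting into near and far parts, which goes back to Peetre [P], with a free parameter.

**Lemma 3.** *Let $H$ be a bounded linear operator on $L^p(G)$ such that*
$$
|Hg(z)|\le C_0\int_G\rho(z-w)^{-d}|g(w)|\,dw\quad\text{for a.e. }z\in G\setminus\operatorname{supp}g. \tag{6}
$$
*Then for every $N\ge2$,*
$$
\|H\|_{X\to X}\le N^{\lambda/p}\|H\|_{p\to p}+CC_0N^{-(d-\lambda)/p}.
$$

*Proof.* All boxes here are centred at $z_0$. Let $\|g\|_X=1$ and $\tau>0$, and write $g=g_1+g_2$ with $g_1=g1_{P_{N\tau}}$. Then $\|Hg_1\|_p\le\|H\|_{p\to p}(N\tau)^{\lambda/p}$. On $G\cap P_\tau$, (6) and Hölder's inequality give
$$
|Hg_2|\le CC_0\sum_{i\ge1}(2^iN\tau)^{-d}\int_{G\cap P_{2^iN\tau}}|g|
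\le CC_0\sum_{i\ge1}(2^iN\tau)^{(\lambda-d)/p}\le CC_0(N\tau)^{(\lambda-d)/p}.
$$
Take norms in $L^p(G\cap P_\tau)$ and divide by $\tau^{\lambda/p}$. ∎

The operators $R$ and $S$ satisfy (6) with $C_0$ independent of $\varepsilon$, because each $z\in G$ lies in just one $E_j$. Since $\rho(z-w)\le2$ on $G\times G$, so does
$$
Ig(z)=\int_G\rho(z-w)^{1-d}g(w)\,dw .
$$
The function $\rho^{1-d}1_{\{\rho\le2\}}$ belongs to $L^a$ for $1\le a<d/(d-1)$. Young's inequality thus gives
$$
\|Ig\|_{L^{s_1}(G)}\le C\|g\|_{L^s(G)}\qquad\text{if }0\le1/s-1/s_1<1/d. \tag{7}
$$

Now let $v=\zeta u$, where $\zeta\in C_c^\infty(P_r(z_0))$, $u\in W^{2b,1}_{q,\rm loc}(Q)$ and $u(\cdot,0)=0$. Extend $v$ by zero to $\{t<T\}$, and then evenly across $t=T$. Because the initial trace vanishes, this gives a compactly supported function in $W^{2b,1}_q(\mathbb R^{n+1})$. Hence $v=\Gamma_B*L_Bv$ for every $B\in\mathcal A$.

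Since $\Gamma_B$ vanishes for negative times, $v=\Gamma_B*(1_GL_Bv)$ on $\{t<T\}$. Differentiating and using (1), we obtain, a.e. in $G$,
$$
D^{2b}v=K_B(1_GL_Bv),\qquad |D^lv|\le C\,I(|L_Bv|)\quad(l<2b). \tag{8}
$$

**Proposition 4.** *Let $1<q\le p<\infty$ and $0\le\lambda<d$. There are $\gamma,C>0$, depending only on $n,m,b,\delta,\Lambda,q,p,\lambda$, with the following property. If $G$ is a cell with $[A]_G\le\gamma$, $v$ is as above, and $Lv\in X$, then*
$$
\|\mathcal Dv\|_X\le C\|Lv\|_X .
$$

*Proof.* Put $U=D^{2b}v\in L^q(G)$. We have $L_{B_j}v=Lv+(A-B_j)U$. Using (8) with $B=B_j$ on each $E_j$ gives
$$
U=R(Lv)+SU. \tag{9}
$$

Choose $N$ so that the last term in Lemma 3, for $H=S$, is at most $1/4$. By Lemma 2, we can choose first $\varepsilon$ and then $\gamma$ so that
$$
\|S\|_{q\to q},\ \|S\|_{p\to p}\le\tfrac14N^{-\lambda/p}.
$$
Then $S$ has norm at most $1/2$ on both $L^q(G)$ and $X$. By Lemma 3, $R$ and $I$ are bounded on $X$.

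Iterating (9) gives $U=\sum_{k\ge0}S^kR(Lv)$ in $L^q(G)$. The series also converges in $X$, which embeds continuously in $L^q(G)$. Thus $U\in X$ and $\|U\|_X\le C\|Lv\|_X$.

The same bound follows for $\partial_tv=Lv+AU$ and for $L_{B_1}v$. By (8), it then holds for the lower derivatives. ∎

The device of gaining integrability from a map that contracts in two spaces comes from [CFL].

## 5. Proof of the Theorem

It remains to remove the cutoff, which is routine. By Leibniz's rule,
$$
|L(\zeta u)-\zeta f|\le C\,\mathcal D\zeta\sum_{l<2b}|D^lu|. \tag{10}
$$
The left side vanishes on any open set where $\zeta$ is constant.

**Step 1: $u\in W^{2b,1}_{p,\rm loc}(Q)$.** Suppose that $u\in W^{2b,1}_{s,\rm loc}(Q)$ with $q\le s<p$, and put
$$
\frac1{s_1}=\max\Big(\frac1p,\ \frac1s-\frac1{2d}\Big).
$$
For any small $r$, each set $\Omega'\times(0,T)$ is covered by finitely many cells $G_{r/2}(z_0)$. For each of them take $\zeta\in C_c^\infty(P_r(z_0))$ equal to $1$ on $P_{r/2}(z_0)$.

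By (7) and (8), $D^lu\in L^{s_1}_{\rm loc}(Q)$ for $l<2b$. By (10), $L(\zeta u)\in L^{s_1}$. If $r$ is small, (5) allows us to apply Proposition 4 with $(s,s_1,0)$ in place of $(q,p,\lambda)$. This gives $u\in W^{2b,1}_{s_1,\rm loc}(Q)$. Starting from $s=q$, we reach $p$ in finitely many steps.

From now on we take $q=p$, and constants may depend on the quantities listed in the Theorem. By (5) we can fix $r$, depending only on those quantities, such that for every $z_0\in Q'$:

* $G=G_r(z_0)$ is a cell contained in $Q''$;
* Proposition 4 applies on $G$, both for the given $\lambda$ and for $\lambda=0$.

**Step 2: the local $L^p$ estimate.** We show that for $z_0\in Q'$,
$$
\|\mathcal Du\|_{L^p(G_{r/2}(z_0))}\le CY,\qquad Y=\|f\|_{L^p(G_r(z_0))}+\|u\|_{L^p(G_r(z_0))}. \tag{11}
$$
We use the standard sequence of cutoffs, as in [K2]. Let $r_i=(1-2^{-i-1})r$ for $i\ge0$, and let $\beta=4^b$. Choose $\zeta_i\in C_c^\infty(P_{r_{i+1}}(z_0))$ with $0\le\zeta_i\le1$, $\zeta_i=1$ on $P_{r_i}(z_0)$, and $\mathcal D\zeta_i\le C\beta^i$. Put $a_i=\|\mathcal D(\zeta_iu)\|_{L^p(G)}$.

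Near the support of $\zeta_i$ we have $u=\zeta_{i+1}u$. Apply Proposition 4 with $\lambda=0$, then (10), then (4) to $\zeta_{i+1}u$ at each time. This gives, for some $C_1\ge1$ and all $0<h\le1$,
$$
a_i\le CY+C_1\beta^i\big(h\,a_{i+1}+h^{1-2b}Y\big).
$$
Take $\mu=\frac12\beta^{-2b}$ and $h=\mu/(C_1\beta^i)$. Then $a_i\le\mu a_{i+1}+C\beta^{2bi}Y$, that is,
$$
\mu^ia_i\le\mu^{i+1}a_{i+1}+C2^{-i}Y .
$$
By Step 1, $\mu^ia_i\le C(\mu\beta)^i\|\mathcal Du\|_{L^p(G)}\to0$. Summing over $i$ gives $a_0\le CY$, which proves (11).

**Step 3: small boxes.** Let $z_0\in Q'$, and take $\zeta\in C_c^\infty(P_{r/2}(z_0))$ equal to $1$ on $P_{r/4}(z_0)$, with $\mathcal D\zeta\le C$. The function $L(\zeta u)-\zeta f$ vanishes on $P_{r/4}(z_0)$. Its norm in $X$ is therefore at most $(r/4)^{-\lambda/p}$ times its norm in $L^p$, which is at most $CY$ by (10) and (11). Proposition 4 now gives
$$
\tau^{-\lambda/p}\|\mathcal Du\|_{L^p(P_\tau(z_0)\cap Q)}\le C\big(\|f\|_{p,\lambda;Q''}+\|u\|_{L^p(G_r(z_0))}\big)\qquad(\tau\le r/4). \tag{12}
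$$
The right side is bounded independently of $z_0\in Q'$. For larger $\tau$ we can use $\mathcal Du\in L^p(Q')$, from Step 1. Hence $\mathcal Du\in L^{p,\lambda}(Q')$.

**Step 4: large boxes.** Let $z_0\in Q'$ and $\tau>r/4$. Choose a maximal family of points $z_k\in P_\tau(z_0)\cap Q'$ with $\rho(z_k-z_l)\ge r/2$ for $k\ne l$. The cells $G_{r/2}(z_k)$ cover $P_\tau(z_0)\cap Q'$. The cells $G_r(z_k)$ lie in $P_{5\tau}(z_0)\cap Q''$, and each point belongs to at most $5^d$ of them. Summing the $p$th powers of (11) gives
$$
\begin{aligned}
\|\mathcal Du\|_{L^p(P_\tau(z_0)\cap Q')}
&\le C\big(\|f\|_{L^p(P_{5\tau}(z_0)\cap Q'')}+\|u\|_{L^p(P_{5\tau}(z_0)\cap Q'')}\big)\\
&\le C\tau^{\lambda/p}\big(\|f\|_{p,\lambda;Q''}+\|u\|_{p,\lambda;Q''}\big).
\end{aligned}
$$
Since $\|u\|_{L^p(G_r(z_0))}\le C\|u\|_{p,\lambda;Q''}$, this and (12) prove the estimate in the Theorem. The constant does not depend on $q$, on $T$, or on the size of $\Omega'$. ∎

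**Remark.** The separation condition in Lemma 1 is familiar from the work of Garnett and Jones [GJ]. In the Euclidean setting, it yields a function $\varphi$ of small BMO norm that equals $1$ on $E$ and $0$ on $F$. Since $1_EK1_F=1_E[\varphi,K]1_F$, smallness of this operator could also be deduced from [GJ] and [CRW]. What the present proof shows is that this special case has a short direct proof, and that it suffices for the whole regularity theorem.
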